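# Recoil tagging in ultrathin crystals for testing strong-field QED up to $\alpha\chi^{2/3}\gtrsim1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiative corrections in a strong field are conjectured to be governed by $\alpha\chi^{2/3}$, where $\chi$ is the rest-frame field in units of the critical one. Channeling radiation has been proposed as a probe at $\alpha\chi^{2/3}\approx0.2$, with an angular cut that enriches the sample in high-field emissions. Here we show that in an ultrathin crystal the total transverse momentum of the outgoing particles measures $\chi$ event by event. At leading order in the field gradient, and to all orders in $\alpha$, the tagged probabilities are those in a uniform field. Within the semiclassical model of the earlier proposal, we prove a lower bound on $\chi$ and an upper bound on multiple emission for every accepted event. In tungsten, for energy losses up to one half, they give $\chi\ge0.83\,\chi_{\max}$ at 2 TeV and $\alpha\chi^{2/3}>1.1$ at 30 TeV, with multiple emission below 8% in both cases. We also bound the chain of on-shell polarization insertions at all orders, and obtain in closed form the one-fermion-loop correction to the bulk emission of hard photons. This correction is about 1% and contains no factor $\alpha\chi^{2/3}$.

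---

The accuracy of perturbative QED rests on the smallness of the fine-structure constant $\alpha\approx1/137$. A background field introduces a second parameter. For an electron of mass $m$ and energy $\varepsilon\gg m$ subject to a transverse force $F$, it is $\chi=\varepsilon F/m^3$ (we set $\hbar=c=1$) [1,2]. At $\chi\gg1$ the emitted photons carry a sizable fraction of $\varepsilon$ and are formed over a length of the order of $l_f=(\varepsilon/F^2)^{1/3}$.

Large values of $\chi$ occur when an electron moves along a crystal axis, where each string of atoms acts as a continuous potential [3,4]. If the crystal is much thinner than a channeling period, the electron is deflected almost without changing its distance from the string. The maximum of the force then appears as a rainbow edge in the angular distribution [5].

According to the Ritus-Narozhny (RN) conjecture [6], the loop expansion in a constant crossed field proceeds in powers of $\alpha\chi^{2/3}$ and is dominated by chains of polarization insertions. These chains were resummed for the electron self-energy in Ref. [7]. In fields of finite duration the one-loop high-energy limit is known to be logarithmic instead [8]. Concerning photon emission, scaling arguments indicate that the leading hard spectrum survives at $\alpha\chi^{2/3}\gtrsim1$ [9]. The vacuum refractive index [10] and the damping of the particle states [11] have also been included within the local constant field approximation.

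Di Piazza, Wistisen, Tamburini, and Uggerhøj [12] proposed to approach this regime with 2-TeV electrons in 5 μm of tungsten, keeping the photons emitted at more than half the critical channeling angle $\theta_c$. This selection is statistical: their simulated distribution in $\chi$ retains a low-field peak about half as high as the one at $\chi_{\max}$. Radiative corrections were estimated at about 20% by power counting, and the proposal was restricted to $\alpha\chi^{2/3}\approx0.2$.

In the present Letter we replace the photon angle by the total transverse momentum $\mathbf Q$ acquired by all outgoing particles. We show that $\mathbf Q$ determines the field without a model of the crystal, and we derive bounds that hold for each accepted event, also at $\alpha\chi^{2/3}>1$. We then compute the tagged spectrum and its vacuum-polarization corrections. All numerical values below follow from the analytical expressions.

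We consider a crystal occupying the depths $0<t<L$, with electron potential energy $U(\boldsymbol\rho)$ and force $\mathbf F=-\nabla U$. At high energy the depth acts as light-front time, and the transverse dynamics of QED is Galilean invariant, with the particle energies playing the role of masses [13]. Inside the crystal the Hamiltonian is

$$
H=\frac{\mathbf P^2}{2\varepsilon}+H_{\rm int}+\sum_i q_iU(\boldsymbol\rho_i). \tag{1}
$$

Here $\mathbf P$ is the total transverse momentum, conjugate to the center of energy $\mathbf R$. The operator $H_{\rm int}$ contains the whole radiative interaction and acts only on internal variables. The charges $q_i=1,-1,0$ of electrons, positrons, and photons add up to one in every Fock state. In a uniform field, therefore, $d\mathbf P/dt=\mathbf F$ exactly, whatever is emitted or created (the mechanism is that of Kohn's theorem [14]).

It follows that, at leading order in $\nabla\mathbf F$, the fraction of the events with recoil $\mathbf Q$ that end in the internal state $f$ is

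$$
\frac{dN_f/d^2Q}{dN/d^2Q}=\big|\langle f|S(\mathbf Q/L)|i\rangle\big|^2,\qquad \chi=\frac{\varepsilon Q}{m^3L}, \tag{2}
$$

where $S(\mathbf F)$ is the exact internal $S$-matrix for a uniform force acting over the length $L$.

To see this, expand the last term in Eq. (1) as $U(\mathbf R)-\mathbf F(\mathbf R)\cdot\sum_iq_i(\boldsymbol\rho_i-\mathbf R)$. The remainder is proportional to $\nabla\mathbf F$, and so is the change of $\mathbf F(\mathbf R)$ during the passage. Without these terms the amplitude is

$$
M_f(\mathbf Q)=\int d^2b\;e^{i\varphi(\mathbf b)}\langle f|S(\mathbf F(\mathbf b))|i\rangle,\qquad \varphi=-\mathbf Q\cdot\mathbf b-LU(\mathbf b). \tag{3}
$$

Write $S(\mathbf F)=S(\mathbf Q/L)+(L\mathbf F-\mathbf Q)\cdot\mathbf T(\mathbf F)$. Since $L\mathbf F-\mathbf Q=\nabla\varphi$, an integration by parts shows that the second term is also proportional to $\nabla\mathbf F$. The first term is $S(\mathbf Q/L)$ times a factor independent of $f$, and unitarity gives Eq. (2). No stationary-phase approximation is involved, so the argument includes the rainbow edge. It excludes final charges so soft that they leave the region where the force is nearly uniform.

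Thermal vibrations do not bias this tag. For independently vibrating atoms of a string, the kicks received at fixed impact parameter are identically distributed and exchangeable. Given their sum $\mathbf Q$, each therefore has the same mean, and the mean force is still $\mathbf Q/L$ at every depth.

Now we turn to a finite gradient. We adopt the model of Ref. [12], in which the electron follows a classical trajectory and emits collinear photons at the local rate, and we neglect pair production. For the string we use the standard analytical force [3,12]

$$
F(\rho)=\frac{2U_0}{a_s}\,g(\varrho),\qquad g(\varrho)=\frac{\varrho}{\eta+\varrho^2}-\frac{\varrho}{1+\eta+\varrho^2}, \tag{4}
$$

with $\varrho=\rho/a_s$. For tungsten $\langle111\rangle$ one has $U_0=417$ eV, $a_s=0.215$ Å, and $\eta=0.115$. The maximum $g_{\max}=1.215$ lies at $3\varrho^4+(1+2\eta)\varrho^2=\eta(1+\eta)$. It gives $F_{\max}=47.1$ MeV/μm and $\chi_{\max}=69.7\,\varepsilon[\text{TeV}]$.

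We accept an event if the incidence angle is at most $\theta_0$, the final electron energy is at least $\varepsilon/r$, and $Q\ge(1-\delta)F_{\max}L$. Then, *in every accepted event the first photon is emitted at*

$$
\frac{\chi}{\chi_{\max}}\ge1-\left(\sqrt\delta+\frac{D}{\rho_F}\right)^2,\qquad
D=\frac{\theta_0L}{2}+\frac{F_{\max}L^2}{6\varepsilon}\max(2,r), \tag{5}
$$

with $\rho_F=0.0539$ Å. This holds for any emission law and any number of later photons.

For the proof, note that $G=1-g/g_{\max}$ is nonnegative for all real $\varrho$. The modulus of the second derivative of $\varrho/(\eta+\varrho^2)$ is at most $(3+2\sqrt2)/(4\eta^{3/2})$. Adding the same bound with $\eta\to1+\eta$, we find $|G''|\le K=38.61/g_{\max}$. Hence $G+G'w+Kw^2/2\ge0$ for all $w$, which gives Glaeser's inequality $G'^2\le2KG$ [15]. The function $h=(1-F/F_{\max})^{1/2}$ thus has slope at most $1/\rho_F$, where $\rho_F=a_s\sqrt{2/K}$. If the emission occurs at $t_*$, then for all $t$

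$$
h(t_*)\le h(t)+|\boldsymbol\rho(t)-\boldsymbol\rho(t_*)|/\rho_F . \tag{6}
$$

We average Eq. (6) over $0<t<L$. Emissions conserve momentum, so $\mathbf Q=\int\mathbf F\,dt$ and $\langle h\rangle^2\le\langle h^2\rangle\le\delta$. The acceleration is at most $F_{\max}/\varepsilon$ before $t_*=\mu L$ and at most $rF_{\max}/\varepsilon$ afterwards. Therefore

$$
\langle|\boldsymbol\rho(t)-\boldsymbol\rho(t_*)|\rangle\le\frac{\theta_0L}{2}+\frac{F_{\max}L^2}{\varepsilon}\left[\frac{\mu^3}{3}+\frac{\mu(1-\mu)^2}{2}+\frac{r(1-\mu)^3}{6}\right]. \tag{7}
$$

The bracket is an average of $1/3$, $0$, $1/6$, and $r/6$ with binomial weights. It cannot exceed $\max(2,r)/6$, and Eq. (5) follows.

Multiple emission is controlled in the same model. The weight of a one-photon history is its first-order weight times $e^{-\bar n}$, where $\bar n=\int_0^LW\,dt$ and the total rate is [1]

$$
W=-\frac{\alpha F}{2m}\int_0^\infty\frac{dw}{\sqrt w}\,\frac{5+7X+5X^2}{(1+X)^3}\,\mathrm{Ai}'(w),\qquad X=\chi w^{3/2}. \tag{8}
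$$

Replacing $-\mathrm{Ai}'(w)$ by its maximum $-\mathrm{Ai}'(0)$ gives $W\le1.461\,\alpha(F^2/\varepsilon)^{1/3}$ in terms of the instantaneous force and energy. Thus, on every accepted trajectory,

$$
\bar n\le1.461\,\alpha\,r^{1/3}L/l_f , \tag{9}
$$

with $l_f$ evaluated at $F_{\max}$. Table I reports both bounds. If $L/l_f$ is kept fixed and $\theta_0\propto\varepsilon^{-2/3}$, the bound (9) does not depend on the energy, while $D$ decreases as $\varepsilon^{-1/3}$.

| | 2 TeV | 30 TeV |
|---|---|---|
| $L$ (μm) | 0.30 | 0.75 |
| $\theta_0$ (μrad) | 2 | 0.3 |
| $L/l_f$ | 5.3 | 5.4 |
| $\chi_{\max}$ | 139 | 2090 |
| $\chi/\chi_{\max}$ at least | 0.83 (0.70) | 0.91 (0.87) |
| $\alpha\chi^{2/3}$ at least | 0.17 (0.15) | 1.12 (1.09) |
| $\bar n$ at most | 0.072 (0.091) | 0.073 (0.092) |
| $\lambda$, Eq. (12) | 0.018 | 0.045 |

*Table I. Bounds for tungsten $\langle111\rangle$ with $\delta=0.05$ and $r=2$ (in parentheses, $r=4$).*

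The angular cut behaves differently. An electron entering along the axis must accumulate $\int F\,dt\ge\varepsilon\theta_c/2$ before it can emit an accepted photon. The rational function in Eq. (8) decreases with $X$, so $W/F$ decreases with $F$. Hence $\bar n\ge\varepsilon\theta_cW(\chi_{\max})/2F_{\max}$, where $\theta_c=(2|U_M|/\varepsilon)^{1/2}$ and $|U_M|=937$ eV is the depth of the well. This *lower* bound is 0.12 at 2 TeV and 0.19 at 30 TeV, and it grows as $\varepsilon^{1/6}$. At both energies it exceeds our upper bound.

We now consider the polarization insertions. A photon of energy $\omega$, polarized along ($j=1$, upper sign) or across ($j=2$, lower sign) the force, acquires the squared mass [1,7]

$$
\Pi_j=\frac{2\alpha m^2}{3\pi}\int_0^1dy\,\frac{\nu+\frac12\mp\frac32}{w}\,J(w),\qquad
J(w)=\int_0^\infty d\sigma\,\sigma e^{-i(w\sigma+\sigma^3/3)}, \tag{10}
$$

where $\nu=1/[y(1-y)]$, $w=(\nu/\kappa)^{2/3}$, and $\kappa=\omega F/m^3$. This on-shell part generates the RN powers in Ref. [7], because they arise from photons with $\kappa\sim1$ and virtuality much smaller than $m^2$.

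Rotating $\sigma\to\sigma e^{-i\pi/6}$ and using $\sqrt{w\sigma}\,e^{-w\sigma/2}\le e^{-1/2}$, we obtain

$$
\sqrt w\,|J(w)|\le e^{-1/2}\int_0^\infty d\sigma\,\sqrt\sigma\,e^{-\sigma^3/3}=e^{-1/2}\sqrt{\pi/3}. \tag{11}
$$

Since $1/w=\kappa\sqrt w/\nu$ and $\int_0^1dy/\nu=1/6$, it follows that $|\Pi_j|\le0.176\,\alpha m^2\kappa$ for all $\kappa$.

A transverse photon, real or virtual, evolves with the Hamiltonian $(\mathbf k_\perp^2+\Pi)/2\omega$, where $\Pi$ vanishes outside the crystal. The free evolution is unitary. The term with $n$ insertions in the Dyson series therefore has norm at most $\lambda^n/n!$, with

$$
\lambda=0.088\,\alpha\,\frac{F_{\max}L}{m}. \tag{12}
$$

The chain converges uniformly in $\omega$ for any field profile, and at given $L$ the parameter $\lambda$ does not depend on $\varepsilon$. The RN parameter reappears if $L$ is replaced by the formation length $(m/F)\chi^{2/3}$ of a photon with $\kappa\sim1$. In the present setup, instead, $\lambda<0.05$ even at $\alpha\chi^{2/3}>1$.

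By Eq. (2), the tagged spectrum is that in a uniform force $F=Q/L$. With $x=\omega/\varepsilon$ and $p_0=[2x^2(1-x)\varepsilon F]^{1/3}$, we introduce

$$
\tau=\frac{xFt}{p_0},\qquad s=\left[\frac{x}{2(1-x)}\right]^{1/3}\frac{L}{l_f},\qquad z=\left[\frac{x}{2(1-x)\chi}\right]^{2/3}.
$$

The crystal occupies $0<\tau<s$. The relative transverse momentum of the electron and the photon is $p_0(u+a(\tau),v)$, where $a=0$, $\tau$, and $s$ before, inside, and after the crystal. For unpolarized electrons the standard high-energy emission amplitude [3,13] gives

$$
\frac{dP_1}{dx}=\frac{\alpha}{4\pi x}\left[(2-x)^2N_\parallel+x^2N_\perp+x^2zN_0\right],\qquad N_k=\int\frac{du\,dv}{\pi}|I_k|^2, \tag{13}
$$

$$
(I_\parallel,I_\perp,I_0)=\int d\tau\,(u+a,\,v,\,1)\,A_j(\tau)\,e^{i\int^\tau d\tau'[(u+a)^2+v^2+z]} . \tag{14}
$$

For $j=2$, $N_\parallel$ and $N_\perp$ are exchanged. The factor $A_j$ is the amplitude for a photon created at $\tau$ to emerge as a real photon. Summing the on-shell chain gives $A_j=\exp[i\zeta_j(a-s)]$, with $\zeta_j=(1-x)\Pi_j/p_0^2$. This is the dressed state of Ref. [11], which we keep inside the formation integral.

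For $A_j=1$, the Gaussian integrals over $u$ and $v$ yield

$$
\begin{aligned}
N_\perp&=-\mathrm{Re}\iint\frac{d\tau_1d\tau_2}{T^2}\,e^{izT}(e^{i\Phi}-1),\\
N_\parallel-N_\perp&=-2\,\mathrm{Im}\iint\frac{d\tau_1d\tau_2}{T}\,\Delta_1\Delta_2\,e^{izT+i\Phi},\\
N_0&=-2\,\mathrm{Im}\iint\frac{d\tau_1d\tau_2}{T}\,e^{izT}(e^{i\Phi}-1).
\end{aligned} \tag{15}
$$

Here $T=\tau_2-\tau_1>0$, $\bar a$ is the mean of $a$ over $(\tau_1,\tau_2)$, $\Delta_i=a(\tau_i)-\bar a$, and $\Phi=\int_{\tau_1}^{\tau_2}(a-\bar a)^2d\tau$. If an interval crosses at most one surface and has a fraction $\beta$ inside the crystal, then

$$
\Phi=\psi T^3,\qquad \psi=\frac{\beta^3(4-3\beta)}{12},\qquad \Delta_1\Delta_2=-\frac{T^2\beta^3(2-\beta)}{4}.
$$

Interior intervals ($\beta=1$) have measure $(s-T)dT$, and those crossing a given surface have measure $T\,dT\,d\beta$. For $s^3\gg12$ we may extend these integrals to all $T$, since the terms altered have $\Phi\ge s^3/12$ and oscillate rapidly. The part proportional to $s$ is $s\,n_k(z)$, with the constant-field functions

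$$
n_{\parallel,\perp}=\frac{\pi}{2^{2/3}}\left[-(2\pm1)\mathrm{Ai}'(Z)-Z\,\mathrm{Ai}_1(Z)\right],\qquad n_0=2\pi\,\mathrm{Ai}_1(Z), \tag{16}
$$

where $Z=2^{2/3}z$ and $\mathrm{Ai}_1(Z)=\int_Z^\infty\mathrm{Ai}(w)dw$.

The remaining integrals over $T$ are elementary for $z\ll1$. With the measure $T\,dT$ at fixed $\beta$, the triple $(N_\perp,\,N_\parallel-N_\perp,\,zN_0)$ receives

$$
\mathbf V(\beta)=\left(\ln\frac1z-\frac{2C}{3}+\frac{\ln\psi}{3},\;\;\frac{2(2-\beta)}{4-3\beta},\;\;2\right), \tag{17}
$$

where $C$ is Euler's constant. Integration over $\beta$ gives

$$
\int_0^1d\beta\,\mathbf V(\beta)=\mathbf V(1)-(c,c,0),\qquad c=\frac43-\frac89\ln2\approx0.717. \tag{18}
$$

The term $-T\,dT$ of the interior measure is shared by the two surfaces. Each surface thus contributes $\mathbf V(1)/2-(c,c,0)$, which defines the surface terms $N_k^S$. Such a separation of volume and edge radiation is familiar from beamstrahlung and finite magnets [16].

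Restoring $A_j$ multiplies the interior integrand by $\exp[iT\,\mathrm{Re}\,\zeta_j-\Gamma_j(L-\bar t)]$, where $\Gamma_j=-\mathrm{Im}\,\Pi_j/\omega$ and $\bar t$ is the mean depth of the interval. Up to terms of order $z\ln z$ and $\zeta_j\ln z$ in the surface part, we obtain

$$
N_k=s\,n_k(z+\mathrm{Re}\,\zeta_j)\,\frac{1-e^{-\Gamma_jL}}{\Gamma_jL}+N_k^S\left(1+e^{-\Gamma_jL}\right). \tag{19}
$$

At $x=1/2$ the surface part is about 0.4 and 0.8 times the volume part for the two columns of Table I. Apart from the damping, it cancels in the difference between two thicknesses at equal $Q/L$. Since $s\approx4$ there, precise comparisons should use Eqs. (13) and (14), which hold for any $s$.

Now, the off-shell part of the polarization operator is absent from local treatments, although for hard photons it is as large as the refractive effect. At one loop it can be computed from Eq. (18). At this order, $1-A_j(t)$ is the integral of the field-dependent polarization kernel [17] over the depths $t<t_1<t_2$ at which the pair is created and annihilated. No other fermion loop contributes at relative order $\alpha$. Indeed, the renormalized vacuum part vanishes on a real photon, the mixing with longitudinal photons is odd under $y\to1-y$, and tadpoles only redefine the force, which is measured.

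Twice the real part of this integral is the two-time form of the pair-production probability, restricted to $t_1>t$:

$$
1-|A_1(t)|^2=\frac{\alpha}{2\pi}\int_0^1dy\left[(1-2y)^2N_\parallel+N_\perp+zN_0\right]_{t_1>t}. \tag{20}
$$

Again $N_\parallel$ and $N_\perp$ are exchanged for $j=2$. The $N_k$ are given by Eq. (15), now with $p_0=[2y(1-y)\omega F]^{1/3}$, $\tau=Ft/p_0$, and $z=m^2/p_0^2$.

The volume part of Eq. (20) is $\Gamma_j(L-t)$. Only the exit surface can be crossed, while the interior measure still contains the full term $-T\,dT$. For $\kappa\gg1$ the remainder is therefore $\int d\beta\,\mathbf V-\mathbf V(1)$, that is, $N_\perp=-c$, $N_\parallel=-2c$, and $zN_0=0$. The logarithm of $z$ cancels. Using $\int_0^1(1-2y)^2dy=1/3$, we find away from the exit surface

$$
|A_j(t)|^2=1-\Gamma_j(L-t)+\frac{\alpha c}{6\pi}(6\mp1). \tag{21}
$$

In the same limit Eq. (10) reduces to

$$
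\Pi_j=(5\mp1)B\,e^{-i\pi/3}\alpha m^2\kappa^{2/3},\qquad B=\frac{3^{7/6}\,\Gamma^4(2/3)}{14\pi^2}\approx0.0877 .
$$

As a check, inserting Eq. (16) at $Z=0$ into Eq. (20) reproduces the corresponding $\Gamma_j$. The real part of $\Pi_j$ shifts $Z$ by $(5\mp1)\alpha B(1-x)^{1/3}/(2x^{2/3})$.

By Eqs. (13) and (16), the two polarizations are emitted with weights $(1\pm\mathcal P)/2$, where $\mathcal P=(1-x)/[1+(1-x)^2]$. We expand Eq. (16) using $\mathrm{Ai}''(0)=0$ and $\mathrm{Ai}_1(0)=1/3$, and we average Eq. (21) over $t$. The volume spectrum, which at tree level is the universal large-$\chi$ spectrum used in Ref. [12], is then multiplied by $1+\delta_{\rm loop}$, with

$$
\delta_{\rm loop}=\alpha\left[\frac{c}{6\pi}(6-\mathcal P)-\frac{5B}{12|\mathrm{Ai}'(0)|}\frac{(1-x)^{1/3}}{x^{2/3}}-\frac{\sqrt3B}{4}\,\frac{5-\mathcal P}{x^{1/3}}\,\frac{L}{l_f}\right]. \tag{22}
$$

The three terms describe the off-shell part, refraction, and absorption, and their coefficients are 0.038, 0.141, and 0.038. Equation (22) is the complete one-fermion-loop correction to the volume term at fixed $0<x<1$, for $\chi\gg1$ and $s^3\gg12$. At fixed $L/l_f$ it contains neither a power nor a logarithm of $\chi$. For $x=1/2$ and $L/l_f=5.4$ it equals $-0.8\%$, whereas a correction of relative size $\alpha\chi^{2/3}$ would be about 20% at 2 TeV and above 100% at 30 TeV.

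This suggests a direct test. By longitudinal boost invariance and dimensional analysis, the exact spectrum in Eq. (2) depends only on $x$, $\alpha$, $\chi$, and $L/l_f$. At fixed $L/l_f$ and $\chi\gg1$, the tree-level volume term, its fermion-loop correction, and the probability of successive emissions are all independent of $\chi$. A power-like variation with the measured $\chi$, beyond the calculable crystal effects, would signal RN terms in the other diagrams.

Finally, we state what has not been established. We have not computed the self-energy, vertex, and coherent two-photon contributions, and RN scaling has been reported for the off-shell vertex [18]. Equation (12) bounds photon propagators rather than complete loop integrals. Our results therefore do not settle the RN conjecture. The bounds (5) and (9) are exact within the trajectory model, which does not include edge radiation. A comparison at the percent level would also require the gradient corrections to Eq. (2) and the radiation due to incoherent scattering.

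The tag also has an experimental cost. For straight trajectories, $\delta=0.05$ selects $0.218<\varrho<0.388$. For a cell radius of 1.35 Å, this is 0.26% of the electrons within the incidence window. The directions of the incoming and outgoing particles must be resolved to better than $\delta\,Q/\varepsilon$, about 0.35 μrad at 2 TeV and 0.06 μrad at 30 TeV. The first energy is that of the secondary LHC beam considered in Ref. [12], while the second would need a future hadron collider.

In conclusion, the total recoil in an ultrathin crystal measures $\chi$ in each event, through a relation that receives no radiative corrections at leading order in the field gradient. It replaces statistical enrichment by explicit bounds on the field at emission and on multiple emission, and these bounds remain effective at $\alpha\chi^{2/3}>1$. For the same parameters the chain of on-shell polarization insertions converges rapidly, and the fermion loop changes the hard spectrum by about one percent.

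---

[1] V. I. Ritus, J. Sov. Laser Res. **6**, 497 (1985).

[2] A. Fedotov *et al.*, Phys. Rep. **1010**, 1 (2023).

[3] V. N. Baier, V. M. Katkov, and V. M. Strakhovenko, *Electromagnetic Processes at High Energies in Oriented Single Crystals* (World Scientific, Singapore, 1998).

[4] U. I. Uggerhøj, Rev. Mod. Phys. **77**, 1131 (2005).

[5] S. N. Shul'ga, N. F. Shul'ga, S. Barsuk, I. Chaikovska, and R. Chehab, arXiv:1512.04601; see also arXiv:1611.01848.

[6] V. I. Ritus, Sov. Phys. JETP **30**, 1181 (1970); N. B. Narozhny, Phys. Rev. D **21**, 1176 (1980).

[7] A. A. Mironov, S. Meuren, and A. M. Fedotov, Phys. Rev. D **102**, 053005 (2020).

[8] T. Podszus and A. Di Piazza, Phys. Rev. D **99**, 076004 (2019); A. Ilderton, Phys. Rev. D **99**, 085002 (2019).

[9] P. Sasorov, M. Jirka, and S. V. Bulanov, arXiv:2204.00483.

[10] I. I. Artemenko, E. N. Nerush, and I. Yu. Kostyukov, arXiv:2004.12007.

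[11] T. Podszus and A. Di Piazza, arXiv:2103.14637.

[12] A. Di Piazza, T. N. Wistisen, M. Tamburini, and U. I. Uggerhøj, Phys. Rev. Lett. **124**, 044801 (2020), arXiv:1911.04749.

[13] J. B. Kogut and D. E. Soper, Phys. Rev. D **1**, 2901 (1970); J. D. Bjorken, J. B. Kogut, and D. E. Soper, Phys. Rev. D **3**, 1382 (1971).

[14] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[15] G. Glaeser, Ann. Inst. Fourier **13**, 203 (1963).

[16] M. Bell and J. S. Bell, Part. Accel. **24**, 1 (1988); M. V. Bondarenco, arXiv:1804.04686.

[17] W. Becker and H. Mitter, J. Phys. A **8**, 1638 (1975); V. N. Baier, A. I. Milstein, and V. M. Strakhovenko, Sov. Phys. JETP **42**, 961 (1976).

[18] A. Di Piazza and M. A. Lopez-Lopez, Phys. Rev. D **102**, 076018 (2020).
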